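# Two data points suffice: a short proof that neural network training is ∃ℝ_τ-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hankala, Hannula, Kontinen and Virtema showed that training neural networks with activation functions from an arbitrary set τ is polynomial-time equivalent to the existential theory of the reals extended by τ. We give a short proof that uses no outside results. It rests on a four-neuron multiplication gadget, all copies of which share the same two data points. The proof also strengthens the theorem: hardness holds with three input neurons and two data points.

## 1. The theorem

### Definitions

We use the definitions of [4]. Let τ be any set of functions ℝ → ℝ. The problem $\mathrm{ETR}_\tau$ asks whether a given sentence is true over ℝ. The sentence is built with ∃, ∧, ∨ from atoms $s=t$ and $s<t$. Terms are built from variables, $0,1,+,\times$ and symbols for the functions in τ. The class $\exists\mathbb R_\tau$ consists of the problems with a polynomial-time many-one reduction to $\mathrm{ETR}_\tau$.

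A *network* is a finite directed acyclic graph. Its vertices are *neurons*, its sources are *inputs*, its sinks are *outputs*, and the other neurons are *hidden*. Each non-input neuron $v$ has an activation function $\varphi_v\in\tau\cup\{\mathrm{id}\}$ and takes the value

$$g(v)=\varphi_v\Big(b_v+\sum_{u\to v}w_{uv}\,g(u)\Big).\tag{1}$$

Specified weights $w_{uv}$ and biases $b_v$ are *trainable* ("active" in [4]). All other weights are fixed to 1 and all other biases to 0. A *data point* $d$ gives a rational value to each input and a rational *label* to each output. We write $g_d$ for the resulting neuron values.

An instance of $\mathrm{NN}_\tau$-TRAINING consists of a network, a finite set $D$ of data points, a cost function $c$ given by an arithmetic expression, a relation ${\prec}\in\{=,\le,<\}$ and a rational threshold δ. It asks whether the trainable parameters can be given real values such that

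$$\sum_{d\in D}c(\text{outputs on }d,\ \text{labels of }d)\prec\delta.\tag{2}$$

*Exact fitting* asks whether every output can be made equal to its label on every data point. A cost is *faithful* if $c(a,b)=0\iff a=b$. For any faithful nonnegative cost, such as squared error, exact fitting is the training problem with $\delta=0$ and ${\prec}\in\{=,\le\}$.

> **Theorem.** For every τ, the problem $\mathrm{NN}_\tau$-TRAINING is $\exists\mathbb R_\tau$-complete. Hardness holds already for exact fitting, on instances with
>
> 1. all data in $\{0,1\}$, no biases, identity activation at the outputs, and at most two hidden neurons on any path;
> 2. three input neurons and two data points.

Since hardness holds for exact fitting, none of the difficulty is placed in the cost function.

### Previous work

Abrahamsen, Kleist and Miltzow [2] proved ∃ℝ-completeness of training for the identity activation. A version with prescribed weights goes back to Zhang [9], as reported in [6]. Bertschinger et al. [3] proved ∃ℝ-completeness for fully connected ReLU networks. The reductions in [2, 3] start from ETR-INV [1], a normal form in which multiplication has been replaced by the inversion constraint $xy=1$. Inversion is also the basis of the short proof of the ∃ℝ case in Miltzow's lecture notes [5, §4], and of Wurm's related result on networks with uncertain parameters [8].

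Completeness for arbitrary τ is due to Hankala, Hannula, Kontinen and Virtema [4, Theorem 23], whose instances have the properties in item 1. Theirs is the only proof for arbitrary τ that I know of. It extends ETR-INV by function symbols and adapts the gadgets of [2]. Each inversion constraint gets two data points of its own. These disturb the other constraints, so further neurons are added to cancel the disturbance.

### What is new

Item 2 and the proof are new. We keep every neuron that represents a variable at the *same value on both data points*, and we multiply directly. This removes both the reduction to inversion and the cancellation.

| | Proof in [4] | This proof |
|---|---|---|
| Normal form | four types of constraint, obtained through the ETR-INV reduction of [1] | two types, obtained by naming subterms |
| Data points | one, plus two per inversion | two |
| Inputs | one per variable, per occurrence of a variable, and per inversion | three |
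| Cancellation | two neurons per occurrence of a variable | none |
| Correctness | case analysis over pairs (data point, constraint) | one calculation, display (3) |

Some ingredients are borrowed. The normal form in §2.1 is the standard one (compare [7, Lemma 3.2]). Three ideas come from [2]: storing variables as weights, testing one weight on two data points, and absorbing an unwanted equation with a free weight.

## 2. Proof

### 2.1 From sentences to equations

**Lemma.** From an $\mathrm{ETR}_\tau$ sentence one can compute in polynomial time a system of equations of the forms

$$\text{(A)}\quad f_1(x_1)+\dots+f_k(x_k)=b,\qquad\qquad\text{(M)}\quad xy+z=0,$$

where $1\le k\le3$, $f_i\in\tau\cup\{\mathrm{id}\}$ and $b\in\{0,1\}$, that has a real solution if and only if the sentence is true. The variables in an equation need not be distinct.

*Proof.* Rename the bound variables apart and move the quantifiers to the front, obtaining $\exists\bar x\,\psi$ with ψ quantifier-free. Assign an expression to each subformula of ψ by

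$$T_{s=t}=s-t,\qquad T_{s<t}=(t-s)u^2-1,\qquad T_{\theta\vee\eta}=T_\theta T_\eta,\qquad T_{\theta\wedge\eta}=T_\theta^2+T_\eta^2,$$

using a new variable $u$ for each occurrence of $<$. By induction, $\theta(\bar x)$ holds if and only if $T_\theta(\bar x,\bar u)=0$ for some $\bar u$. So the sentence is true if and only if $T_\psi$ has a zero.

If each $T_\theta$ is computed only once, then $T_\psi$ is computed in linearly many steps. Introduce a variable and a defining equation for each step, and set the last variable to 0. Write a subtraction $z=x-y$ as $x=z+y$. Every equation now has one of the forms

$$z=0,\qquad z=1,\qquad z=x+y,\qquad z=f(x),\qquad z=xy.$$

The first two are of type (A). Replace each remaining equation $z=t$ by $t+z'=0$ and $z+z'=0$, with $z'$ a new variable. ∎

### 2.2 From equations to a network

Take a system as in the lemma. We may assume that it contains an equation of type (M), by adding one in new variables.

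We write the values of a neuron on the two data points as a pair, and likewise its labels. The three inputs are

$$E=(1,1),\qquad P=(1,0),\qquad Q=(0,1).$$

Every other neuron is specified by a formula in its predecessors. A written coefficient is the weight of a trainable edge, and all other edges are fixed to 1. There are no biases, and the activation is the identity unless one is shown.

**Variables.** For each variable $x$ in the system, add a neuron $X$ with a single trainable edge from $E$. Call the weight of that edge $x$, so that

$$X=xE=(x,x).$$

**Equations of type (A).** For $f_1(x_1)+\dots+f_k(x_k)=b$, add new hidden neurons $H_i=f_i(X_i)$ and a new output $H_1+\dots+H_k$ with label $(b,b)$. On both data points this output takes the value of the left-hand side. So it equals its label if and only if the equation holds.

**Equations of type (M).** For $xy+z=0$, add new hidden neurons $U,V$ and new outputs $O,O'$, with three new trainable weights $\alpha,\beta,\gamma$:

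$$\begin{aligned}
U&=X+Q&&=(x,\ \ x+1),\\
V&=\alpha Q&&=(0,\ \ \alpha),\\
O&=Y+V+\beta P&&=(y+\beta,\ \ y+\alpha),\\
O'&=Z+V+\gamma U&&=(z+\gamma x,\ \ z+\gamma x+\gamma+\alpha).
\end{aligned}\tag{3}$$

Give both outputs the label $(0,0)$. They equal their labels if and only if

$$\alpha=\beta=-y,\qquad\gamma=y,\qquad xy+z=0.$$

So suitable $\alpha,\beta,\gamma$ exist if and only if the equation holds.

**Conclusion.** The weights $\alpha,\beta,\gamma$ of one equation affect no output of any other equation. Hence a choice of the variable weights extends to an exact fit if and only if it solves the system.

The network has one neuron per variable and at most four per equation, besides the inputs, and is computable in polynomial time. No neuron has two incoming edges from variable neurons, so repeated variables create no parallel edges. The longest paths have the form $E\to X_i\to H_i\to\text{output}$ or $E\to X\to U\to O'$. Thus items 1 and 2 hold, and hardness is proved.

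### 2.3 Membership

Given a training instance, existentially quantify a variable for each trainable parameter and for each value $g_d(v)$. Take the conjunction of the following conditions:

- $g_d(v)=d(v)$, for each data point $d$ and input $v$;
- equation (1), for each data point and non-input neuron;
- condition (2).

This sentence is true exactly when the instance has a solution.

To put it in the syntax of $\mathrm{ETR}_\tau$, write integers from their binary digits by Horner's rule, and write $\le$ as a disjunction. Working from the inside out, replace each difference $s-t$ by a new variable $r$ satisfying $r+t=s$, and each quotient $s/t$ by a new variable $r$ satisfying $rt=s\wedge\exists u\,(tu=1)$. All of this takes polynomial time. The theorem is proved. ∎

## 3. Remarks

These remarks are not needed for the proof.

**The value $f(0)$.** In our network, a neuron with activation $f\in\tau$ only ever receives the value of its own variable. This avoids an oversight in the arXiv version of [4]. There, the data points of an inversion constraint feed 0 into the gadget of an unrelated constraint $u+f(v)=0$ and require the output 0. That output is $f(0)$ for every choice of weights. As written, that reduction therefore needs $f(0)=0$, which fails for the sigmoid. The proof above assumes nothing about $f$.

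**Two data points cannot be reduced to one in general, unless NP = ∃ℝ.** For $\tau=\varnothing$, exact fitting of one data point is in NP. Guess the sign (−, 0 or +) of every value $g(u)$. On each trainable edge, replace the product $w_{uv}g(u)$ by a new unknown, which is unconstrained if $g(u)\ne0$ and is 0 otherwise. This preserves solvability because $w_{uv}$ occurs nowhere else. What remains is a rational system of linear equations and strict inequalities, which linear programming decides in polynomial time.

**Fixed edges cannot be avoided in general.** Both [4] and our proof use fixed edges, and [4] asks whether the theorem holds for fully connected networks with all parameters trainable. For arbitrary τ it does not. Let $f(x)=\kappa x$, where $\kappa>0$ is a noncomputable real. If all edges are trainable, κ can be absorbed into the incoming weights and bias of each neuron with activation $f$. Training then reduces to the case $\tau=\varnothing$, which is decidable by §2.3 and Tarski's theorem that the theory of the real field is decidable. But $\mathrm{ETR}_{\{f\}}$ is undecidable, since deciding $m<n\cdot f(1)$ for positive integers $m,n$ would compute κ. This example does not settle the question for particular activations such as the sigmoid.
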